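\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}

\title{\normalsize{\bf ON QUOTIENTS OF LOCALLY GRADED GROUPS\\ BY LOCALLY SOLUBLE NORMAL SUBGROUPS}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a locally graded group and $N$ a normal subgroup of $G$. By a theorem of Longobardi, Maj and Smith, $G/N$ is locally graded if $N$ is locally nilpotent. We prove that this fails for locally soluble $N$: there exists a finitely generated residually finite group $G$ with a locally polycyclic normal subgroup $N$ such that $G/N$ is infinite and simple.
\end{abstract}

\section{Introduction}

A group is called {\it locally graded} if each of its non-trivial finitely generated subgroups has a non-trivial finite image. Locally soluble groups and residually finite groups have this property. So do the {\it locally indicable} groups, in which each non-trivial finitely generated subgroup maps onto $\Z$. Among the latter are the {\it poly-$\Z$} groups, that is, the groups having a finite subnormal series with infinite cyclic factors, and more generally all residually poly-$\Z$ groups.

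Since free groups are locally graded, the property is not inherited by quotients. In working with a locally graded group $G$ one therefore needs to know which normal subgroups $N$ may be factored out. Smith \cite{Sm} showed that $G/N$ is locally graded if $N$ lies in the hypercentre of $G$. In 1995 Longobardi, Maj and Smith \cite{LMS} proved that it is enough for $N$ to be locally nilpotent. By induction their theorem covers all soluble $N$, and a limit argument carries it over to radical groups $N$ (see Proposition \ref{radical} below).

These results leave open the case where $N$ is locally soluble. As far as we know, this case has been undecided even when $G$ is residually finite and $N$ is locally polycyclic. We settle it in the negative.

\begin{thm}\label{main}
There exists a finitely generated residually finite group $G$ with a locally soluble normal subgroup $N$ such that $G/N$ is an infinite simple group. Moreover, $G$ and $N$ can be chosen to satisfy either one of the following conditions.
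\begin{enumerate}
\item[$(i)$] $G$ is residually a finite soluble $\{p,q\}$-group and $N$ is locally finite, where $p$ and $q$ are any two distinct primes given in advance.
\item[$(ii)$] $G$ is residually poly-$\Z$, hence locally indicable, and $N$ is locally poly-$\Z$.
\end{enumerate}
\end{thm}

Two primes are needed in $(i)$, because a locally finite $p$-group is locally nilpotent. In fact the theorem determines all classes of soluble groups, closed under subgroups and extensions, for which the analogue of the result of \cite{LMS} is true. This is Corollary \ref{classes}.

The simple quotient in Theorem \ref{main} is a group of automorphisms of a tree, of the kind studied by Le Boudec \cite{LB}. Its simplicity is verified by the classical commutator argument of Higman \cite{Hi} and Tits \cite{Ti}. The main part of the proof consists in reproducing the action on larger and larger balls of the tree inside actions of soluble groups. To pass from one ball to the next we encode edges by means of a wreath product, and then encode each vertex by the path leading to it, as in the usual affine action associated with a tree \cite[Section 2.3]{BHV}. Each step adds new layers to the soluble group. However, any finitely many relators of the simple group eventually cease to be affected by the new layers, and this makes $N$ locally soluble.

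We do not know whether every finitely generated torsion-free group is a quotient of a locally graded group by a locally soluble normal subgroup.

\section{The proof}

Groups act on the right, and $[x,y]=x^{-1}x^y$. The two parts of Theorem \ref{main} will be proved simultaneously, so we begin by fixing common notation.

Let $p,q$ be distinct primes and $I$ a finite field of characteristic $p$ such that $q$ divides $|I|-1$. In particular $|I|\geq3$. Let $D$ be the group of permutations $i\mapsto\lambda i+\mu$ of $I$, where $\lambda,\mu\in I$ and $\lambda^q=1$. Then $D$ is a metabelian $\{p,q\}$-group generated by its point stabilizers, and $D'$ is the group of all translations, which is transitive on $I$. We choose a class of groups $\C$, a ring $\Lambda$ and a group $E$ with an epimorphism $E\to D$ in one of the following ways.
\begin{enumerate}
\item[$(i)$] $\C$ is the class of finite soluble $\{p,q\}$-groups, $\Lambda=\Z/p\Z$ and $E=D$.
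\item[$(ii)$] $\C$ is the class of poly-$\Z$ groups, $\Lambda=\Z$ and $E=\langle s,t\mid s^t=s^{-1}\rangle$. Here we take $p=|I|=3$ and $q=2$, so that $D$ is the symmetric group of degree $3$.
\end{enumerate}
In both cases $\C$ is closed under subgroups and extensions, and it contains $E$ and the additive group of $\Lambda$. The group $E$ acts on $I$ through $D$.

Let $T$ be the regular tree of degree $|I|$, and let $e$ be an edge with endpoints $a$ and $b$. A vertex has {\it type} $a$ or {\it type} $b$ according as its distance from $a$ is even or odd. At every vertex $v$ we label the incident edges bijectively by $I$, and we write $(v,i)$ for the edge with label $i$ at $v$. We require that $(a,0)=(b,0)=e$ and that $(v,0)$ leads towards $e$ for all other vertices $v$.

Let $o\in\{a,b\}$. Recording the labels by which a path from $o$ leaves its successive vertices, we identify the vertices other than $o$ with the non-empty sequences $i_1i_2\ldots i_k$ in $I$ such that $i_2,\ldots,i_k\neq0$. Letting $E$ act on the first term $i_1$, we obtain an action of $E$ on $T$ which fixes $o$. Take two copies $A$ and $B$ of $E$, and let them act in this way with $o=a$ and $o=b$, respectively. This defines a type-preserving action on $T$ of the finitely generated group
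$$\Gamma=A*B.$$
We denote by $R$ the kernel of this action and put $S=\Gamma/R$. The images $\bar A$ and $\bar B$ of $A$ and $B$ in $S$ are isomorphic to $D$.

A {\it half-tree} is the vertex set of one of the two components obtained by deleting an edge from $T$. For a half-tree $P$, let $S(P)$ be the subgroup of those elements of $S$ which fix all vertices outside $P$. If $P_1$ and $P_2$ are disjoint, then $S(P_1)$ and $S(P_2)$ commute.

\begin{lem}\label{half}
The group $S$ has the following properties.
\begin{enumerate}
\item[$(i)$] The subgroup $S'$ is transitive on the edges of $T$. For any half-trees $P_1,P_2$ there is $g\in S'$ with $P_1g\subseteq P_2$.
\item[$(ii)$] If $1\neq g\in S$, then $Pg\cap P=\emptyset$ for some half-tree $P$.
\item[$(iii)$] The group $S'\cap S(P)$ is non-abelian for every half-tree $P$.
\item[$(iv)$] Let $H=S$ or $H=S'$. Then every non-trivial normal subgroup of $H$ contains $(H\cap S(P))'$ for all half-trees $P$.
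\end{enumerate}
\end{lem}

\begin{proof}
$(i)$ The subgroups $\bar A'$ and $\bar B'$ are transitive on the edges at $a$ and at $b$, respectively. Since $T$ is connected, $S'$ is transitive on all edges. A half-tree is determined by the deleted edge and the type of the endpoint of that edge which it contains. So there are two $S'$-orbits of half-trees, and every half-tree contains members of both.

$(ii)$ If $g$ fixes a vertex, then some fixed vertex $v$ has a neighbour $w$ which is not fixed. Delete the edge joining them and take the half-tree containing $w$. If $g$ fixes no vertex then, as it preserves types, it is a translation along a line \cite[I.6.4]{Se}. In this case any half-tree disjoint from the line will do.

$(iii)$ Let $H=S$ or $H=S'$, and assume that $H\cap S(P)\neq1$ for all $P$. Given $P$, choose $1\neq x\in H\cap S(P)$ and a half-tree $P_1$ with $P_1x\cap P_1=\emptyset$. Then $P_1\subseteq P$, and no non-trivial element of $H\cap S(P_1)$ commutes with $x$. Thus $H\cap S(P)$ is non-abelian for all $P$.

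The stabilizer of $e$ in $\bar A$ is non-trivial and fixes a half-tree pointwise. By $(i)$, the above assumption therefore holds for $H=S$. Hence $S(P)'\neq1$ for all $P$, and so the assumption holds for $H=S'$ as well.

$(iv)$ Let $M$ be normal in $H$ and $1\neq g\in M$. Choose $P$ as in $(ii)$ and let $x,y\in H\cap S(P)$. Since $x^g$ commutes with $x$ and $y$, we have
$$[x^{-1},y]=[x^{-1}x^g,y]=[[x,g],y]\in M.$$
This proves the assertion for $P$. By $(i)$ it follows for all half-trees.
\end{proof}

\begin{pro}\label{simple}
The group $S'$ is infinite and simple, and it has finite index in $S$.
\end{pro}

\begin{proof}
The index is finite because $S$ is generated by two finite subgroups, and $S'$ is infinite by Lemma \ref{half} $(i)$.

We first show that $S/M$ is abelian whenever $M$ is a non-trivial normal subgroup of $S$. For $i\in I$, deleting the edge $(a,i)$ produces two half-trees. Let $P_i^*$ be the one containing $a$ and $P_i$ the other. The stabilizer $A_i$ of the edge $(a,i)$ in $\bar A$ lies in $S(P_i^*)$. In particular $A_0$ commutes with $S(P_0)$. If $i\neq0$, then $P_0\subseteq P_i^*$, so that
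$$[A_i,S(P_0)]\leq S(P_i^*)'\leq M$$
by Lemma \ref{half} $(iv)$. As the subgroups $A_i$ generate $\bar A$, we see that $\bar A$ centralizes $S(P_0)$ modulo $M$. By symmetry $\bar B$ centralizes $S(P_0^*)$, and hence $A_0$, modulo $M$.

Choose $\beta\in\bar B$ which moves $e$. Then $P_0^*\beta\subseteq P_0$. Every $x\in A_0$ is congruent modulo $M$ to $x^\beta$, which lies in $S(P_0)$. Therefore $x$ is centralized modulo $M$ by $\bar A$, as well as by $\bar B$. Thus $A_0$ has central image in $S/M$. Since $\bar A$ is generated by conjugates of $A_0$, the image of $\bar A$ is central. The same is true of $\bar B$, and so $S/M$ is abelian.

Now let $M$ be a non-trivial normal subgroup of $S'$. By Lemma \ref{half} $(iv)$, it contains the subgroup $L$ generated by all the groups $(S'\cap S(P))'$. This subgroup is normal in $S$, and it is non-trivial by Lemma \ref{half} $(iii)$. By what we have just proved $S'\leq L$, whence $M=S'$.
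\end{proof}

Next we record how $\Gamma$ changes labels. For $x\in A\cup B$ and a vertex $v$, define $\sigma(x,v)\in E$ as follows. If $x\in A$ and $v=a$, or if $x\in B$ and $v=b$, then $\sigma(x,v)$ is the element of $E$ corresponding to $x$. In all other cases $\sigma(x,v)=1$. The rule $(v,u)x=(vx,u\sigma(x,v))$ defines actions of $A$ and $B$, and therefore of $\Gamma$, on pairs consisting of a vertex $v$ and an element $u\in E$. So $\sigma$ extends to all of $\Gamma$ in such a way that
$$\sigma(gh,v)=\sigma(g,v)\sigma(h,vg).$$
The action of $\Gamma$ on the edges of $T$ is given by
\begin{equation}\label{edge}
(v,i)g=(vg,\,i\sigma(g,v)).
\end{equation}

Let $T_n$ be the set of vertices at distance at most $n$ from $a$. By an {\it $n$-model} we mean a finite $\Gamma$-set $\Omega$, with action written $\omega\cdot g$, which contains a copy of the set $T_n$ and satisfies
$$v\cdot x=vx\quad\text{whenever $x\in A\cup B$ and $v,vx\in T_n$.}$$
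An element of $A\cup B$ maps $T_k$ into $T_{k+2}$. Hence, if $g$ is a product of at most $l$ elements of $A\cup B$, then in any $n$-model
\begin{equation}\label{agree}
v\cdot g=vg\quad\text{for all $v\in T_k$, provided that $k+2l\leq n$.}
\end{equation}

We will construct, for each $n\geq0$, a group $H_n\in\C$ acting on a finite set $\Omega_n$ and a homomorphism $\theta_n:\Gamma\to H_n$ which turns $\Omega_n$ into an $n$-model. Start with $H_0=1$ and $\Omega_0=\{a\}$. Suppose that $H_n$, $\Omega_n$ and $\theta_n$ have been constructed. Put $o_n=a$ if $n$ is even and $o_n=b$ if $n$ is odd, so that $o_n\in T_n$. The next term is obtained in two steps.

First, form the permutational wreath product $W_n=E\wr_{\Omega_n}H_n$. Its elements are the products $fh$, where $f:\Omega_n\to E$ and $h\in H_n$, and it acts on $\Delta_n=\Omega_n\times I$ by
$$(\omega,i)fh=(\omega h,\,if(\omega)).$$
For $x\in A\cup B$, let $f_x$ take the value $\sigma(x,o_n)$ at $o_n$ and the value $1$ elsewhere. On one of the two free factors all the functions $f_x$ are trivial, and the other factor fixes the point $o_n$ of $\Omega_n$. Therefore $x\mapsto f_x\theta_n(x)$ is a homomorphism on each factor, and it extends to a homomorphism $\psi_n:\Gamma\to W_n$. We write $\psi_n(g)=f_g\theta_n(g)$ for all $g\in\Gamma$, suppressing the dependence of $f_g$ on $n$. Then
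\begin{equation}\label{cocycle}
f_{gh}(\omega)=f_g(\omega)f_h(\omega\cdot g).
\end{equation}

Second, let $V_n$ be the free $\Lambda$-module with basis $\Delta_n$, and put
$$H_{n+1}=V_n\rtimes W_n,\qquad \Omega_{n+1}=V_n/pV_n.$$
The group $H_{n+1}$ acts on $V_n$, and hence on $\Omega_{n+1}$, with $V_n$ acting by translations and $W_n$ permuting the basis. The stabilizer of $0\in V_n$ is $W_n$. Let $\tau\in H_{n+1}$ be the translation by the basis element $(o_n,0)$. Define $\theta_{n+1}$ by
$$\theta_{n+1}(x)=\psi_n(x)\quad(x\in A),\qquad
\theta_{n+1}(x)=\tau^{-1}\psi_n(x)\tau\quad(x\in B).$$
Note that $\theta_{n+1}(g)$ and $\psi_n(g)$ are congruent modulo the normal subgroup $V_n$ for every $g\in\Gamma$. The following lemma allows the construction to continue.

\begin{lem}\label{model}
The group $H_{n+1}$ belongs to $\C$, and $\Omega_{n+1}$ is an $(n+1)$-model.
\end{lem}

\begin{proof}
As $\Omega_n$ is finite, so are $\Delta_n$ and $\Omega_{n+1}$. Moreover $H_{n+1}\in\C$, since $\C$ is closed under extensions.

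Every edge with both endpoints in $T_{n+1}$ has exactly one endpoint $v$ of type $o_n$. The distance of $v$ from $a$ has the same parity as $n$, and so $v\in T_n$. We may therefore identify this edge $(v,i)$ with the element $(v,i)$ of $\Delta_n$. In particular $e$ is identified with $(o_n,0)$. For $x\in A\cup B$ and every $v\in T_n$ of type $o_n$ we have $f_x(v)=\sigma(x,v)$. In view of (\ref{edge}), it follows that $\psi_n(x)$ maps an edge $\varepsilon$ to $\varepsilon x$ whenever both $\varepsilon$ and $\varepsilon x$ have their endpoints in $T_{n+1}$.

Orient all edges from type $a$ to type $b$. This orientation is preserved by $\Gamma$. For $u,v\in T_{n+1}$, let $c(u,v)\in V_n$ be the sum of the edges of the path from $u$ to $v$, each taken with the sign $+$ or $-$ according as it is traversed forwards or backwards. This makes sense because the path lies in $T_{n+1}$. The element $c(a,v)$ determines $v$ even modulo $p$, so the map $v\mapsto c(a,v)+pV_n$ embeds $T_{n+1}$ in $\Omega_{n+1}$. It remains to show that
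\begin{equation}\label{path}
c(a,v)\,\theta_{n+1}(x)=c(a,vx)\quad\text{if $x\in A\cup B$ and $v,vx\in T_{n+1}$.}
\end{equation}
If $x\in A$, then $x$ maps the path from $a$ to $v$ onto the path from $a$ to $vx$. Both paths lie in $T_{n+1}$, and (\ref{path}) follows from the previous paragraph. If $x\in B$, the same argument gives $c(b,v)\psi_n(x)=c(b,vx)$. Since $c(a,w)=e+c(b,w)$ for all $w\in T_{n+1}$, we obtain
$$c(a,v)\,\theta_{n+1}(x)=(c(a,v)-e)\psi_n(x)+e=c(b,vx)+e=c(a,vx),$$
as required.
\end{proof}

Thus $\theta_n$ is defined for all $n\geq0$. Set
$$K=\bigcap_{n\geq0}\ker\theta_n.$$
If $g\in K$ and $v$ is a vertex, then (\ref{agree}) shows that $vg=v\cdot g=v$ in $\Omega_n$ for large $n$. Hence $K\leq R$. The crucial property of the construction is the following.

\begin{pro}\label{local}
Let $Q$ be a finitely generated subgroup of $R$. Then $QK/K$ is a homomorphic image of a group in $\C$.
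\end{pro}

\begin{proof}
Let $X=X^{-1}$ be a finite generating set of $Q$, and choose $l$ so that each element of $X$ is a product of at most $l$ elements of $A\cup B$. Put $U=T_{2l+1}$ and $m=4l+1$. Fix $n\geq m$, and let $U_n$ be the set of vertices of type $o_n$ in $U$. We claim that the following hold for every $r\in Q$.
\begin{enumerate}
\item[(a)] The element $r$ fixes every point of the subset $U$ of $\Omega_n$.
\item[(b)] $f_r(\omega)=\sigma(r,\omega)$ if $\omega\in U_n$, and $f_r(\omega)=1$ if $\omega\in\Omega_n\setminus U_n$.
\item[(c)] $\theta_{n+1}(r)=\psi_n(r)$.
\end{enumerate}

Since $R$ acts trivially on $T$, statement (a) holds for $r\in X$ by (\ref{agree}). Hence it holds for all $r\in Q$.

To prove (b), suppose first that $r=x_1\cdots x_k\in X$, where $x_j\in A\cup B$ and $k\leq l$. Put $g_j=x_1\cdots x_{j-1}$. By (\ref{cocycle}),
$$f_r(\omega)=f_{x_1}(\omega\cdot g_1)\cdots f_{x_k}(\omega\cdot g_k).$$
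If $\omega\in U_n$, then by (\ref{agree}) each $\omega\cdot g_j$ is the vertex $\omega g_j$, which lies in $T_n$ and has type $o_n$. The $j$-th factor is then $\sigma(x_j,\omega g_j)$, and the product is $\sigma(r,\omega)$. On the other hand, if $\omega\in\Omega_n$ is arbitrary and the $j$-th factor is non-trivial, then $\omega\cdot g_j=o_n$. Using (\ref{agree}) again, we get $\omega=o_n\cdot g_j^{-1}=o_ng_j^{-1}\in U_n$. This proves (b) for $r\in X$. Now $Q$ fixes $U_n$ pointwise and so leaves $\Omega_n\setminus U_n$ invariant. Furthermore, for each vertex $v$ the map $r\mapsto\sigma(r,v)$ is a homomorphism from $R$ to $E$, because $R$ fixes $v$. Therefore (\ref{cocycle}) extends (b) to all products of elements of $X$.

Finally, let $r\in X$ be written as above. The images of $a$ under the initial segments of $x_1\cdots x_k$ all lie in $T_{n+1}$. Repeated use of (\ref{path}) shows that $\theta_{n+1}(r)$ maps the element $0=c(a,a)$ of $V_n$ to $c(a,ar)=0$. Hence $\theta_{n+1}(Q)\leq W_n$. Since $\theta_{n+1}$ and $\psi_n$ agree modulo $V_n$, statement (c) follows.

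Let $Q_0$ consist of those $r\in Q$ for which $\theta_n(r)=1$ for all $n\leq m$ and $\sigma(r,v)=1$ for all $v\in U$. Then $Q_0$ is normal in $Q$, and $Q/Q_0$ embeds in $H_0\times\cdots\times H_m\times E^{|U|}$. Thus $Q/Q_0\in\C$. If $r\in Q_0$ and $\theta_n(r)=1$ for some $n\geq m$, then (b) and (c) give
$$\theta_{n+1}(r)=f_r\theta_n(r)=1.$$
By induction $Q_0\leq K$, and so $QK/K$ is an image of $Q/Q_0$.
\end{proof}

The main theorem follows by combining the two propositions.

\begin{proof}[\bf Proof of Theorem \ref{main}]
The group $\Gamma/K$ is finitely generated and residually-$\C$. All groups in $\C$ are polycyclic, and polycyclic groups are residually finite \cite[5.4.17]{Rob}. So $\Gamma/K$ is residually finite.

Put $N=R/K$, and let $G$ be the preimage of $S'$ under the natural map $\Gamma/K\to S$. By Proposition \ref{simple}, the quotient $G/N\cong S'$ is infinite and simple, and $G$ has finite index in $\Gamma/K$. Hence $G$ is finitely generated, residually-$\C$ and residually finite.

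In case $(i)$, Proposition \ref{local} shows that every finitely generated subgroup of $N$ is a finite soluble $\{p,q\}$-group. In case $(ii)$, it shows that every such subgroup is polycyclic. It is also locally indicable, being a subgroup of $G$. By induction on the Hirsch length, a locally indicable polycyclic group is poly-$\Z$. This completes the proof.
\end{proof}

We end with two complements which locate the boundary between Theorem \ref{main} and the result of \cite{LMS}.

\begin{cor}\label{classes}
Let $\mathcal{X}$ be a class of soluble groups closed under subgroups and extensions. The following conditions are equivalent.
\begin{enumerate}
\item[$(i)$] The quotient of any locally graded group by a locally-$\mathcal{X}$ normal subgroup is locally graded.
\item[$(ii)$] There is a prime $p$ such that $\mathcal{X}$ consists of $p$-groups.
\end{enumerate}
\end{cor}

\begin{proof}
A finitely generated soluble $p$-group is finite. So $(ii)$ implies that locally-$\mathcal{X}$ groups are locally nilpotent, and then $(i)$ holds by \cite{LMS}. If $(ii)$ fails, then $\mathcal{X}$ contains either $\Z$ or cyclic groups of two distinct prime orders $p$ and $q$. Accordingly it contains all poly-$\Z$ groups or all finite soluble $\{p,q\}$-groups. A finitely generated infinite simple group is not locally graded, and so $(i)$ fails by Theorem \ref{main}.
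\end{proof}

For a group $N$, define characteristic subgroups $N_\alpha$ by taking $N_0=1$, letting $N_{\alpha+1}/N_\alpha$ be the largest locally nilpotent normal subgroup of $N/N_\alpha$, and forming unions at limit ordinals. The group $N$ is {\it radical} if this series reaches $N$. The next statement is a routine extension of \cite{LMS}.

\begin{pro}\label{radical}
If $G$ is locally graded and $N$ is a radical normal subgroup of $G$, then $G/N$ is locally graded.
\end{pro}

\begin{proof}
Otherwise there is a least $\alpha$ such that $G/N_\alpha$ is not locally graded. By \cite{LMS}, $\alpha$ is a limit ordinal. Choose a finitely generated subgroup $H$ of $G$ such that $H/(H\cap N_\alpha)$ is non-trivial and has no non-trivial finite image. Then $H=H'(H\cap N_\alpha)$. Since $H$ is finitely generated, $H=H'(H\cap N_\beta)$ for some $\beta<\alpha$. By the choice of $\alpha$, the perfect group $H/(H\cap N_\beta)$ has a non-trivial finite image $Y$. The subgroup $H\cap N_\alpha$ must map onto $Y$, and it has an ascending normal series with locally nilpotent factors. Thus $Y$ is both soluble and perfect, a contradiction.
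\end{proof}

\end{document}
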